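# Positive quasi-local energy selects the pseudoscalar Poincaré gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The covariant Hamiltonian boundary term assigns a quasi-local energy to every Poincaré gauge theory of gravity, but its sign has been understood only for general relativity. We determine the sign for the quadratic theories, allowing both even and odd parity couplings. With a 4D isometrically matched reference, the energy is nonnegative for the Einstein–Cartan type theories and for an explicit family with one dynamic pseudoscalar. For arbitrary curvature-squared couplings and generic torsion-squared couplings there are no others: every other theory has an exact vacuum solution containing a convex untrapped sphere of negative energy. Massive modes of spin 1 or 2 give negative energy even when they are not ghosts. So does the $0^+$ mode, in arbitrarily weak fields. For the spin-0 modes, positivity is recovered by matching a conformally rescaled metric.

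PACS numbers: 04.20.Cv, 04.20.Fy, 04.50.Kd

## 1. Introduction

The sign of the energy has long served as a test of gravity theories. The test can be applied to a finite region once a quasi-local energy has been chosen.

Nester and Chen [1] advocate a preferred Hamiltonian boundary term for general relativity (GR) and for the Poincaré gauge theory (PG), with the reference fixed by 4D isometric matching and energy optimization. They report positivity for GR, for spherical solutions and large spheres. Here we treat the PG expression, on surfaces with no symmetry. Its positivity turns out to single out one dynamic torsion mode, the pseudoscalar.

## 2. Earlier Work on the Sign of the Energy

For GR the question is largely settled. Shi and Tam [2], Liu and Yau [3], and Wang and Yau [4] proved positivity theorems of increasing generality. Liu and Yu [5] identified the boost-optimized energy of Chen, Nester and Tung [6] with the Wang–Yau energy.

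For the PG, attention has centered on the total energy and the particle spectrum. Chern, Nester and Yo [7] found that generic parameters fail the positive total energy test. Special parameters give linearized theories free of ghosts and tachyons, some with massive modes of spin 1 or 2 [8, 9]. Nonlinear constraint analyses favor the two spin-0 modes [10], and the spin-0 models are equivalent to scalar-tensor theories [11, 12]. We use this equivalence below.

Bose and Lohiya [13] studied how the Brown–York mass behaves under conformal changes. Ko, Lin and Ning [14] found negative values of a Wald-type energy in Einstein–Cartan theory with fermions. We know of no positivity theorem, and no converse, for the PG boundary term with dynamic torsion.

## 3. The Quadratic PG and its Boundary Term

The signature is $(-+++)$. We write $\eta=\vartheta^0\wedge\vartheta^1\wedge\vartheta^2\wedge\vartheta^3$, $\eta_a=i_a\eta$, $\eta_{ab}=i_b\eta_a$, and so on, and $\vartheta_{ab}=\vartheta_a\wedge\vartheta_b$. The connection is $\Gamma=\omega+K$, where $\omega$ is the Levi-Civita connection. A ring marks Riemannian objects. Suppressed Lorentz indices, as in $\Gamma\wedge\rho$, are contracted.

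The scalar and pseudoscalar curvatures are given by $R\eta=R^{ab}\wedge\eta_{ab}$ and $X\eta=R^{ab}\wedge\vartheta_{ab}$. With a positive Newton constant, no cosmological constant and $2\kappa=1$, the general quadratic Lagrangian is

$$L=(R+b_0X)\,\eta+L_T+q\,\eta. \tag{1}$$

Here $L_T$ is quadratic in the torsion (five couplings) and $q$ is quadratic in the curvature (ten couplings). Split the contortion into vector, axial and tensor parts,

$$K_{ab}=v_a\vartheta_b-v_b\vartheta_a-\eta_{abcd}s^d\vartheta^c+t_{ab}.$$

Then $L_T=6(\alpha v^2+\beta s^2+2\gamma\,v\cdot s)\eta$ plus terms quadratic in $t$. In the notation of Ref. [15], $\alpha=a_2/2$ and $\beta=-2a_3$.

The momenta are $\tau_a=\partial L/\partial T^a$ and $\rho_{ab}=\partial L/\partial R^{ab}=\eta_{ab}+b_0\vartheta_{ab}+\hat\rho_{ab}$, with $\hat\rho$ linear in the curvature. The vacuum equations are

$$\mathcal E_a:=D\tau_a+i_aL-i_aT^b\wedge\tau_b-i_aR^{bc}\wedge\rho_{bc}=0,\qquad
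\mathcal C_{ab}:=D\rho_{ab}+\vartheta_{[b}\wedge\tau_{a]}=0. \tag{2}$$

Spinless matter enters only the first equation. Local Poincaré invariance gives $\vartheta_{[b}\wedge\mathcal E_{a]}\equiv-D\mathcal C_{ab}$ and, for every vector field $Z$,

$$\pounds_Z\vartheta^a\wedge\tau_a+\pounds_Z\Gamma\wedge\rho-i_ZL\equiv-Z^a\mathcal E_a-i_Z\Gamma^{ab}\,\mathcal C_{ab}+d(Z^a\tau_a+i_Z\Gamma\,\rho). \tag{3}$$

When $Z$ is a time translation of the Minkowski reference, the preferred boundary term of Refs. [1, 6] gives the energy

$$E=\oint_S\big[Z^a\tau_a+(\Gamma-\bar\Gamma)^{ab}\wedge i_Z\rho_{ab}\big]. \tag{4}$$

A 4D isometric matching amounts to an orthonormal coframe along $S$ with $\vartheta^a|_S=d\bar x^a$, where $\bar x$ embeds $S$ isometrically in Minkowski space. In this *matched frame*, $\bar\Gamma=0$ and $Z=e_0$. Two functions on $S$ remain free: the time function $\bar t=\bar x^0$ and a boost $\xi$ of the normal plane.

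We call the reference *planar* if $\bar t=0$, and measure $\xi$ from the normal frame aligned with the mean curvature vector $H$. For a planar reference the GR value of (4) is

$$E_{\rm GR}=2\oint_S(H_0-|H|\cosh\xi)\,dA, \tag{5}$$

where $H_0$ is the mean curvature of the image of $S$ in $\mathbb R^3$.

We need the following result [3, 4, 5]. Let the Einstein tensor satisfy the dominant energy condition. Let the sphere $S$ bound a compact spacelike hypersurface and have an inward spacelike mean curvature vector. *If $\bar t$ is admissible, the maximum of $E_{\rm GR}$ over $\xi$ is nonnegative.*

Admissibility is meant in the sense of Wang and Yau. It requires that the projected reference surface have positive Gauss curvature, that Jang's equation be solvable with boundary value $\bar t$, and that the resulting generalized mean curvature be positive. The conclusion holds for the planar reference whenever $S$ has positive Gauss curvature.

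## 4. Which Theories Have Positive Energy

Call $S$ a **negative sphere** if:

- it bounds a compact spacelike ball in an analytic vacuum solution;
- it has positive Gauss curvature and an inward spacelike mean curvature vector;
- the planar reference gives $E<0$ for every boost with $|\xi|\le1$.

GR has no negative spheres. The last condition ensures that optimizing the boost locally cannot restore positivity.

**Theorem I.**

*(i) Suppose that $q=0$, or that*

$$q=\mu X^2,\qquad \mu>0,\quad\alpha\le1,\quad\beta\ge-1. \tag{6}$$

*Consider any solution with spinless matter obeying the dominant energy condition. Then $E=E_{\rm GR}$ for every matched reference, and $\max_\xi E\ge0$ for every admissible $\bar t$.*

*(ii) Fix any $q$ and $b_0$. For all torsion couplings outside a proper algebraic subset, every theory not listed in (i) has a negative sphere.*

The converse rests on three obstructions, which also apply to many of the exceptional torsion couplings.

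**Theorem II.** *In each of the following cases there is a negative sphere on which the curvature and torsion are as small as desired:*

*(a) $q$ contains either of the two squares of the Weyl part of the curvature;*

*(b) the linearized theory has no accidental gauge symmetry and has a massive mode of spin 1 or 2;*

*(c) $q=f(R,X)$ depends on $R$, and the spin-0 system is nondegenerate.*

The terms in (b) and (c) are defined in Sections 7 and 5. The Weyl-squared couplings can always be removed by adding Euler and Pontryagin terms. Thus (a) says that positivity also fixes these topological terms.

## 5. The Spin-0 Modes

Let $q=f(R,X)$. The pair

$$\Phi=(\varphi,\chi)=(1+\partial f/\partial R,\ b_0+\partial f/\partial X)$$

ranges over an affine subspace $\mathcal A$ through $\Phi_0=(1,b_0)$, on which $f$ becomes a quadratic function $U(\Phi)$. We have $\rho_{ab}=\varphi\eta_{ab}+\chi\vartheta_{ab}$. The Lagrangian is equivalent to $(\varphi R+\chi X-U)\eta+L_T$, with $\Phi\in\mathcal A$ varied independently.

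Up to algebraic terms quadratic in $t$,

$$R=\mathring R+6\mathring\nabla\!\cdot v-6v^2+6s^2,\qquad X=6\mathring\nabla\!\cdot s-12\,v\cdot s .$$

The equation for $t$ is linear and homogeneous, so $t=0$ always solves it. For any solution, the $t$ terms drop out of the metric equation. With $w=(v,s)$, the remaining Lagrangian is

$$\varphi\mathring R-6\,v\cdot\nabla\varphi-6\,s\cdot\nabla\chi+6\mathcal M(w,w)-U,\qquad
\mathcal M=\begin{pmatrix}\alpha-\varphi&\gamma-\chi\\ \gamma-\chi&\beta+\varphi\end{pmatrix}. \tag{7}$$

Hence $2\mathcal Mw=\nabla\Phi$. Where $\varphi>0$ and $\det\mathcal M\ne0$, eliminate $w$ and put $\tilde g=\varphi g$. This gives Einstein gravity with scalar fields,

$$\tilde R-\mathcal G(\partial\Phi,\partial\Phi)-\frac U{\varphi^2},\qquad
\mathcal G=\frac32\left[\frac{d\varphi^2}{\varphi^2}+\frac{\mathcal M^{-1}(d\Phi,d\Phi)}{\varphi}\right]. \tag{8}$$

We call the spin-0 system *nondegenerate* if, at $\Phi_0$, both $\mathcal M$ and the restriction of $\mathcal G$ to $\mathcal A$ are invertible.

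The boundary term can be converted in the same way. It is useful to allow a conformal factor in the matching.

**Lemma 1.** *Let $q=f(R,X)$, and let $\varphi$ and $\Omega$ be positive on $S$. Suppose $\Omega\vartheta^a|_S=d\bar x^a$ and $Z=e_0/\Omega$. Then*

$$\oint_S\big(Z^a\tau_a+\Gamma\wedge i_Z\rho\big)=\oint_S\tilde\omega^{ab}\wedge i_Z\tilde\eta_{ab}, \tag{9}$$

*where the tildes refer to the coframe $\varphi^{1/2}\vartheta^a$.*

*Proof.* The map $\tau_a\mapsto\vartheta_{[b}\wedge\tau_{a]}$ is invertible, so $\mathcal C=0$ determines $\tau$. Since $D\rho_{ab}=d\varphi\wedge\eta_{ab}+d\chi\wedge\vartheta_{ab}+[K,\rho]_{ab}$, the solution is

$$\tau_a=-K\wedge i_a\rho-2\eta_{ab}\nabla^b\varphi-d\chi\wedge\vartheta_a .$$

The last two terms are checked using $\vartheta^c\wedge\eta_{ab}=\delta^c_b\eta_a-\delta^c_a\eta_b$. For the first, note that $\rho$ is built covariantly from the coframe. Thus $\lambda^{ab}\wedge\vartheta_b\wedge i_a\rho=[\lambda,\rho]$ for any Lorentz algebra valued one-form $\lambda$. The first term therefore contributes $-K\wedge[\lambda,\rho]=-\lambda\wedge[K,\rho]$ to $\lambda^{ab}\wedge\vartheta_b\wedge\tau_a$, as required.

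It follows that $K$ cancels from the left side of (9). The terms containing $\chi$ are $-d\chi\wedge Z_a\vartheta^a-2\chi Z_a\,d\vartheta^a$. On $S$ they equal the exact form $d(\Omega^{-2}\chi\,d\bar t)$.

Finally, $\tilde\omega^{ab}-\omega^{ab}=(\vartheta^a\nabla^b\varphi-\vartheta^b\nabla^a\varphi)/2\varphi$ and $\vartheta^a\wedge\eta_{abc}=2\eta_{bc}$. These give $(\tilde\omega-\omega)^{ab}\wedge i_Z\tilde\eta_{ab}=-2Z^a\eta_{ab}\nabla^b\varphi$, which accounts for the remaining term. ∎

**Proof of Theorem I(i).** Here $\varphi\equiv1$, so Lemma 1 with $\Omega=1$ gives $E=E_{\rm GR}$. Vary the metric in (7) and use $2\mathcal Mw=\nabla\Phi$. This yields

$$\mathring G_{\mu\nu}=6P_{\mu\nu}-3g_{\mu\nu}P^\lambda{}_\lambda-\tfrac12Ug_{\mu\nu}+\tfrac12T^{\rm matter}_{\mu\nu},\qquad P_{\mu\nu}=\mathcal M(w_\mu,w_\nu). \tag{10}$$

If $q=0$, then $\mathcal Mw=0$ and $P=U=0$. If $q=\mu X^2$, the $v$ equation reads $(\gamma-\chi)s=(1-\alpha)v$, so that

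$$P_{\mu\nu}=(1-\alpha)v_\mu v_\nu+(1+\beta)s_\mu s_\nu,\qquad U=\frac{(\chi-b_0)^2}{4\mu}.$$

Under (6), the right side of (10) satisfies the dominant energy condition. The result quoted in Section 3 now applies. ∎

Lemma 1 also shows how to choose the reference when $\varphi$ varies. Taking $\Omega=\varphi^{1/2}$ matches the momentum $\varphi\eta_{ab}$ to its reference value, instead of matching the metric.

**Theorem III.** *Let $q=f(R,X)\ge0$, and match the reference by $\bar g=\varphi g$ on $S$. Then $E$ is the GR energy of the metric $\varphi g$. Suppose that $\varphi>0$, $\det\mathcal M\neq0$ and $\mathcal G|_{\mathcal A}\ge0$ in the region, and that the matter is spinless and obeys the dominant energy condition. Then $\max_\xi E\ge0$ for every surface and reference admissible for $\varphi g$. If $\alpha<0\le\beta$, the condition $\varphi>0$ implies the other two.*

*Proof.* In the matched frame $\bar\Gamma^{ab}$ is proportional to $g^{ab}$, so it drops out of (4). Lemma 1 gives the first statement, and (8) gives the dominant energy condition for $\varphi g$.

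For the last statement, $\alpha<0\le\beta$ and $\varphi>0$ give $\det\mathcal M<0$. Then $\mathcal G_{\chi\chi}$ and $\det\mathcal G$ are positive multiples of $(\alpha-\varphi)/\det\mathcal M$ and $\alpha/\det\mathcal M$. Both are positive. ∎

## 6. Small Spheres

We return to the general Lagrangian (1). Let $p$ be a point of a vacuum solution and $e_a$ an orthonormal frame at $p$. Let $S_r=\{x^0=0,\ |x|=r\}$ in the associated Riemann normal coordinates. For small $r$ this sphere is convex and untrapped. Norms are Euclidean norms of frame components.

**Lemma 2.** *There are constants $c,C>0$, depending only on the couplings, with the following property. If $|\hat\rho(p)|<c$, the planar reference gives*

$$E(S_r)\le\frac{4\pi}3r^3\Big[q+C\big(|K|^2+|\mathring\nabla\rho|^2\big)\Big]_p+O(r^4), \tag{11}$$

*uniformly for $|\xi|\le1$.*

*Proof.* Extend $e_a$ by radial parallel transport with $\omega$. Then $\omega=O(r)$ and $d\vartheta(p)=0$.

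*The value at $\xi=0$.* After rescaling by $1/r$, the metric is flat up to $O(r^2)$ in every $C^k$ norm. By the perturbative solution of Weyl's embedding problem [16], the matched frame differs from $e_a$ by a Lorentz transformation $1+\lambda$ with $\lambda=O(r^2)$ and $d\lambda=O(r)$. In the frame $e_a$ we therefore have $Z=e_0+O(r^2)$ and $\bar\Gamma=\pm d\lambda+O(r^3)$. Since $\oint d\lambda\wedge i_0\rho=-\oint\lambda\,d(i_0\rho)=O(r^4)$,

$$E=\oint_{S_r}B+O(r^4),\qquad B=\tau_0+\Gamma\wedge i_0\rho .$$

Write $\Gamma\wedge i_0\rho=i_0\Gamma\,\rho-i_0(\Gamma\wedge\rho)$ and use (3) with $Z=e_0$. This gives

$$dB=\pounds_Z\vartheta^a\wedge\tau_a-\Gamma\wedge\pounds_Z\rho-i_0\big[L-d(\Gamma\wedge\rho)\big].$$

At $p$ we have $\pounds_Z\vartheta=0$, $\Gamma=K$, and

$$L-d(\Gamma\wedge\rho)=L_T-q\eta+K\wedge K\wedge\rho+K\wedge\mathring D\rho .$$

The equation $K^{ab}\wedge\mathcal C_{ab}=0$ reads $K\wedge\mathring D\rho+2K\wedge K\wedge\rho+2L_T=0$. Hence

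$$dB|_p=q\,\eta_0-K\wedge\mathring\nabla_0\rho-\tfrac12\,i_0(K\wedge\mathring D\rho). \tag{12}$$

Stokes' theorem proves (11) for $\xi=0$.

*The dependence on $\xi$.* Let $n,\nu$ be the unit normals at $\xi=0$, and let $J$ generate boosts of their plane. The derivative of $\xi$ enters (4) only through

$$\pm\,d\xi\wedge J^{ab}(\cosh\xi\;i_n+\sinh\xi\;i_\nu)\rho_{ab}.$$

We can integrate this by parts, so $E=\oint F(x,\xi(x))\,dA$ with no derivatives of $\xi$ in $F$.

The part $\eta_{ab}$ of $\rho$ contributes (5), where $|H|=2/r+O(r)$. The part $b_0\vartheta_{ab}$, paired with $\omega-\bar\Gamma$, contributes nothing. For $|\xi|\le1$, all other terms and their second $\xi$ derivatives are bounded by $C_0|\hat\rho(p)|/r+O(1)$. With $c=1/C_0$ we get $F_{\xi\xi}\le-2/r$ for small $r$. Therefore

$$F(x,\xi)\le F(x,0)+\tfrac14\,r\,F_\xi(x,0)^2 .$$

An infinitesimal boost changes $Z$ by $\xi\nu$ and $\bar\Gamma$ by $\pm\bar D(\xi J)$. Thus

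$$F_\xi(x,0)\,dA=\nu^a\big[\tau_a+(\Gamma-\bar\Gamma)\wedge i_a\rho\big]\pm J^{ab}\bar D(i_n\rho_{ab}).$$

Here $\tau$ is linear in $K$, $\Gamma-\bar\Gamma=K+O(r)$ and $\bar Dn=0$. So $|F_\xi(x,0)|$ is at most a constant times $(|K|+|\mathring\nabla\rho|)_p$, plus $O(r)$. This proves (11). ∎

By (12), where the torsion vanishes the energy density is just $q$, the curvature-squared part of the Lagrangian. It remains to find exact solutions on which $q$ is negative.

**Proof of Theorem II(a).** Every Ricci-flat geometry without torsion solves (2). Indeed $\tau=0$, and $D\rho=0$ by the Bianchi identity. What remains of $\mathcal E_a$ is a traceless rank two tensor quadratic in the Weyl tensor, and such a tensor vanishes.

On the Taub–NUT metrics $q=\mathrm{Re}(c_1\Psi_2^2)$, where $c_1\neq0$ by hypothesis. The phase of the Weyl scalar $\Psi_2$ can be chosen freely, so we can arrange $q(p)<0$.

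Now scale all lengths by $\ell$. Then $\hat\rho\sim\ell^{-2}$, $q\sim\ell^{-4}$ and $|\mathring\nabla\rho|^2\sim\ell^{-6}$. For large $\ell$, Lemma 2 gives a negative sphere. ∎

## 7. The Modes of Spin 1 and Spin 2

The number of PG constraints can change between the linear and the nonlinear theory [10]. A linearized mode therefore need not be tangent to a family of exact solutions. We avoid the constraint analysis by an algebraic argument of the kind used by Singer [17] for ordered differential fields.

**Lemma 3.** *Let $u(z,\varepsilon)$ be a vector of real formal power series. Let $P_i$ and $N_j$ be finitely many real polynomials in $u,u',\dots,u^{(m)}$, where the prime is $d/dz$ and $m\geq1$. Suppose that $P_i(u)=0$, and that each $N_j(u)|_{z=0}$ has a positive leading coefficient in $\varepsilon$. Then there is a real analytic function of $z$, defined near $0$, for which $P_i\equiv0$ and $N_j|_{z=0}>0$.*

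*Proof.* Order the field $\mathbb R((\varepsilon))((z))$ by $0<z\ll\varepsilon\ll1$. Then each $N_j(u)$ is positive. Let $\mathbb F_k$ be the subfield generated over $\mathbb R$ by $u,\dots,u^{(k)}$.

In characteristic zero, the derivation $d/dz:\mathbb F_{m-1}\to\mathbb F_m$ extends to a derivation $\delta$ of $\mathbb F_m$. Write $\delta u^{(m)}=V(u,\dots,u^{(m)})$, with $V$ rational and with common denominator $\Delta$. The algebra $\mathbb A=\mathbb R[u,\dots,u^{(m)},1/\Delta]$ is finitely generated and is preserved by $\delta$.

The Artin–Lang theorem [18] states that a finitely generated $\mathbb R$-subalgebra of an ordered field admits an $\mathbb R$-algebra homomorphism to $\mathbb R$ keeping finitely many given positive elements positive. Let $\pi$ be such a homomorphism for $\mathbb A$ and the $N_j(u)$.

Solve the ordinary differential equation $u^{(m+1)}=V$ with initial values $\pi(u),\dots,\pi(u^{(m)})$. Along this analytic solution, the $k$th derivative of $P_i$ at $0$ is $\pi(\delta^kP_i(u))=0$. Hence $P_i\equiv0$. ∎

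### 7.1. Fields depending on one space coordinate

Let $\mu,\nu=0,1,2$ and $z=x^3$. Take

$$\vartheta^3=dz,\qquad\vartheta^\mu=(\delta^\mu_\nu+h^\mu{}_\nu(z))\,dx^\nu,\quad h_{\mu\nu}=h_{\nu\mu},\qquad\Gamma^{ab}=\Gamma^{ab}{}_i(z)\,dx^i. \tag{13}$$

Then $L$ reduces to an autonomous Lagrangian for 30 functions. It is rational, with powers of $\det(1+h)$ as denominators. Let $I$ be its conserved energy function.

For small $h$, *the reduced equations together with $I=0$ imply the full equations (2).* The $\Gamma$ equations give $\mathcal C=0$, so $\mathcal E_{ab}$ is symmetric. The $h$ equations then give $\mathcal E_{\mu\nu}=0$. Now pull (3) back to a surface of constant $z$, where the exact term vanishes. For $Z=\partial_\mu$ the left side vanishes too, so $\mathcal E_{3\mu}=0$. For $Z=\partial_z$ the left side is $I$, so $\mathcal E_{33}=0$.

Put $y=(h',\Gamma)\in\mathbb R^{30}$. Up to a total derivative, the second order part of the reduced Lagrangian is

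$$W(y,y)+Q(y',y').$$

The form $Q$ is $q$ evaluated on the curvature $dz\wedge\Gamma'$. Both forms are invariant under $SO(1,2)$. The linearized equations are

$$(Wy-Qy'')_\Gamma=0,\qquad (Wy)_h'=0. \tag{14}$$

For momentum along $z$, the ansatz (13) fixes the Poincaré gauge completely. So we say that there is *no accidental gauge symmetry* if $\det(W-\lambda Q)\not\equiv0$. A *massive mode* is a nonzero root $\lambda=m^2$. Its *spin* is that of an $SO(1,2)$ representation in the kernel of $W-\lambda Q$. No condition is placed on the sign or reality of $m^2$.

### 7.2. Proof of Theorem II(b)

*The linear solution.* Choose a real $\lambda_0\ne0$ such that $W_0=W-\lambda_0Q$ is invertible. The operator $N=W_0^{-1}Q$ is self-adjoint for $W_0$ and commutes with $SO(1,2)$. Let $\mathcal X$ be the real sum of its generalized eigenspaces for all eigenvalues other than $0$ and $-1/\lambda_0$. These eigenvalues correspond to the massive modes.

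Distinct generalized eigenspaces are $W_0$-orthogonal. So $W_0$, and hence $Q=W_0N$, is nondegenerate on $\mathcal X$. The operator $A=\lambda_0+N^{-1}$ is invertible on $\mathcal X$ and satisfies $QA=W$ there. Thus every solution of $y''=Ay$ in $\mathcal X$ solves (14).

By hypothesis $SO(1,2)$ acts nontrivially on $\mathcal X$. A nontrivial finite dimensional representation of this group has no definite invariant form. Hence there is a $y_*\in\mathcal X$ with $Q(y_*,y_*)<0$. Let $y_m$ solve

$$y_m''=Ay_m,\qquad y_m(0)=0,\qquad y_m'(0)=y_*.$$

To this we add the constant, torsion-free solution $y_k$ with $h^\mu{}_\nu=z\,\mathrm{diag}(0,1,k)$, where $k$ is a parameter. Its linearized curvature is zero.

*The formal solution.* The determinant of the constant coefficient operator in (14) is not the zero polynomial. The operator is therefore surjective on formal power series in $z$. So $\varepsilon(y_m+y_k)$ extends, order by order in $\varepsilon$, to a formal solution of the reduced equations. Its coefficients are polynomial in $k$.

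On this solution $I$ is independent of $z$. Its leading term is $\varepsilon^2I_2(y_m+y_k)$, with $I_2$ a quadratic form. The cross term in $I_2$ is constant in $z$. It is also linear in $y_m$ and $y_m'$, which contain only nonzero exponents, so it vanishes. The term $I_2(y_k)=\pm2k$ comes from the Einstein tensor component $\mathring G_{33}$. Thus

$$I=\varepsilon^2(\mathrm{const}\pm2k)+O(\varepsilon^3),$$

and $I=0$ determines $k$ as a real formal series in $\varepsilon$.

*The exact solution.* At $z=0$ we have $y_m=y_m''=0$. The formal solution therefore satisfies

$$K=O(\varepsilon^2),\qquad\mathring\nabla\rho=O(\varepsilon^2),\qquad q=\varepsilon^2Q(y_*,y_*)+O(\varepsilon^3)$$

at $z=0$, while $h$ and the curvature are $O(\varepsilon)$. To leading order in $\varepsilon$, the bracket in (11) is negative and $|\hat\rho|^2<c^2$.

After clearing denominators, these are polynomial inequalities in finitely many derivatives of $(h,\Gamma)$. So are any prescribed smallness bounds on $h$, the curvature and the torsion. Lemma 3 gives an analytic vacuum solution satisfying all of them at $z=0$. Lemma 2 then gives a negative sphere. ∎

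## 8. The $0^+$ Mode

For this mode the small sphere limit can be positive in all weak fields. Negative energy appears instead for high multipoles on a sphere of fixed size.

**Proof of Theorem II(c).** Since $f$ depends on $R$, there is a vector $\zeta=(1,\zeta_2)$ tangent to $\mathcal A$. Let $Y$ be a real spherical harmonic of degree $l$, normalized on the unit sphere, and let $p_l=|x|^lY$. On $\mathbb R^3$ put

$$\varphi=e^{4\varepsilon p_l},\qquad\Phi=\Phi_0+(\varphi-1)\zeta .$$

Let $S$ be the surface near the unit sphere on which $\varphi=|x|^4$. It is a radial graph $|x|=e^u$, with $u=\varepsilon Y+O(\varepsilon^2)$.

Inside $S$, take time symmetric initial data for (8) with metric $\tilde g=\psi^4\delta$. The only constraint is

$$-8\Delta\psi=\mathcal G(\nabla\Phi,\nabla\Phi)\,\psi+U\varphi^{-2}\psi^5,\qquad\psi|_S=1. \tag{15}$$

For small $\varepsilon$, the implicit function theorem gives a solution with $\psi=1+O(\varepsilon^2)$ in $C^2$. It is analytic up to the boundary by elliptic regularity, so it extends slightly beyond $S$.

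By nondegeneracy, (8) describes Einstein gravity coupled to semilinear wave equations, and the data have a local analytic development. Setting $g=\tilde g/\varphi$, $w=\frac12\mathcal M^{-1}\nabla\Phi$ and $t=0$ gives a vacuum PG solution. For small $\varepsilon$ the sphere $S$ is convex and untrapped.

The metric induced by $g$ on $S$ is $|x|^{-4}\delta$. The planar reference surface is therefore the image of $S$ under inversion. Let $H_\delta$, $\nu$ and $dA_\delta$ denote the Euclidean mean curvature, normal and area element of $S$. Then

$$H_0=4\,x\cdot\nu-|x|^2H_\delta,\qquad\tilde H=H_\delta+4\partial_\nu\psi .$$

Apply Lemma 1 with $\Omega=1$. Relative to $\tilde g$, the vector $Z$ has length $\varphi^{1/2}=|x|^2$, and the reference term has mean curvature $\varphi^{-1/2}H_0$. Hence

$$E=2\oint_S\big(H_0-|x|^2\tilde H\cosh\xi\big)\,dA_\delta .$$

This is largest at $\xi=0$, where

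$$E=4\oint_S\big(2\,x\cdot\nu-|x|^2H_\delta\big)\,dA_\delta-8\oint_S|x|^2\partial_\nu\psi\,dA_\delta. \tag{16}$$

For a radial graph over the unit sphere, with area element $d\sigma$,

$$x\cdot\nu\,dA_\delta=e^{3u}d\sigma,\qquad H_\delta\,dA_\delta=e^u\big(2-\Delta u+O(\varepsilon^3)\big)d\sigma .$$

The first term of (16) is thus

$$4\oint e^{3u}\Delta u\,d\sigma+O(\varepsilon^3)=-12\,l(l+1)\varepsilon^2+O(\varepsilon^3).$$

By (15), the second term is $\int[\mathcal G(\nabla\Phi,\nabla\Phi)+U]+O(\varepsilon^3)$. On the unit ball $\int|\nabla p_l|^2=l$ and $\int p_l^2=1/(2l+3)$. Altogether,

$$E=\varepsilon^2\left[16\,l\,\mathcal G_{\Phi_0}(\zeta,\zeta)+\frac{16\,U(\Phi_0+\zeta)}{2l+3}-12\,l(l+1)\right]+O(\varepsilon^3). \tag{17}$$

The bracket is negative for large $l$. Fixing such an $l$ and taking $\varepsilon$ small gives a negative sphere. ∎

The first two terms of (17) are the energy of the scalar field in the metric $\tilde g$. The last term comes from matching $g$ rather than $\varphi g$, and the reference of Theorem III removes it.

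## 9. The General Quadratic Theory

**Proof of Theorem I(ii).** There are four cases with $q\neq0$.

*Case 1: $q$ contains a Weyl-squared term.* Theorem II(a) applies for all torsion couplings.

*Case 2: $q$ has no Weyl-squared term and is not a function of $R$ and $X$ alone.* The components $\Gamma^{ab}{}_\mu$ contain spins 0, 1 and 2, each twice. So $Q$ consists of $2\times2$ blocks $Q_0,Q_1,Q_2$.

Blagojević and Cvetković give the last two blocks, up to normalization, in Eqs. (3.17) and (3.20) of Ref. [9]. Their momentum is timelike, which makes no difference after complexification. In their notation,

- $Q_2=0$ exactly when $b_1+b_2=b_1+b_4=\bar b_1-\bar b_2=0$;
- $Q_1=0$ exactly when $b_2+b_5=b_4+b_5=\bar b_2-\bar b_5=0$.

The Weyl-squared couplings are $b_1$ and $\bar b_1$, and they vanish here. If $Q_1=Q_2=0$, only the couplings of $R^2$, $X^2$ and $RX$ would remain. So $Q_1\ne0$ or $Q_2\ne0$.

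In the variables $(h',K)$ the form $W$ splits as

$$W=\pm\big[(\operatorname{tr}h')^2-\operatorname{tr}h'^2\big]+M(K).$$

As the five torsion couplings vary, $M$ runs over all Lorentz invariant quadratic forms in $K$. When $M$ is invertible, so is $W$, and there is no accidental gauge symmetry. A massive mode of a given spin then exists exactly when $W^{-1}Q$ is not nilpotent on that spin. These conditions are Zariski open, so it suffices to satisfy them for one $M$.

Take $M=\epsilon G^{-1}$, with $G$ an invariant form on the dual space. As $\epsilon\to0$, the nonzero eigenvalues of $\epsilon W^{-1}Q$ tend to those of $GQ$ on the space of contortions. It is therefore enough to find an invariant $G$ for which $GQ$ is not nilpotent on spin 1 or spin 2. We may allow $G$ to be singular, since it can be perturbed afterwards.

- Suppose $Q_2\ne0$. Spin 2 occurs only in the tensor part $t$. Duality makes $t$ a complex representation, and the invariant forms restrict on the spin-2 block to $\mathrm{Re}(nZ_1^2)$, with $Z_1\in\mathbb C\cong\mathbb R^2$ and any $n\in\mathbb C$. If $Q_2$ has rank two, any $n\neq0$ gives $\det(GQ_2)\ne0$. If $Q_2=\pm ee^T$, then $\operatorname{tr}(GQ_2)=\pm\mathrm{Re}(ne^2)$, which is nonzero for a suitable $n$.

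- Suppose $Q_1\ne0$. Take $G$ supported on $(v,s)$, where it is an arbitrary symmetric $2\times2$ matrix. The components $(v_\mu,s_\mu)$ map isomorphically onto the spin-1 part of $K^{ab}{}_\mu$. So a suitable $G$ gives $\operatorname{tr}(GQ_1)\ne0$.

Thus Theorem II(b) applies outside a proper algebraic subset.

*Case 3: $q=f(R,X)$ depends on $R$.* The matrix $\mathcal M(\Phi_0)$ is arbitrary, and the spin-0 system is nondegenerate whenever it is positive definite. So nondegeneracy fails only on a proper algebraic subset, and Theorem II(c) applies off it.

*Case 4: $q=\mu X^2$ with $\mu\ne0$.* Exclude the hyperplane $\alpha=1$. Then

$$\nabla\chi=2\mathcal D\,s,\qquad\mathcal D=1+\beta+\frac{(\chi-\gamma)^2}{1-\alpha}.$$

Where $\mathcal D\ne0$, there are local Bianchi I solutions with any prescribed $\chi$ and $\dot\chi$ at a point $p$. The constraint is met by choosing the three expansion rates.

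By Lemma 1, $E=E_{\rm GR}$, which is largest at $\xi=0$. For the GR expression, the first step in the proof of Lemma 2 gives $dB|_p=2\mathring G_{00}\,\eta_0$ on the slice. Hence, by (10),

$$E(S_r)=\frac{4\pi}3r^3\left[\frac{3\dot\chi^2}{2\mathcal D}+\frac{(\chi-b_0)^2}{4\mu}\right]_p+O(r^4).$$

If (6) fails, the bracket can be made negative:

- for $\mu<0$, take $\dot\chi=0$ and $\chi\ne b_0$;
- for $\alpha>1$, $\mathcal D$ is negative at large $\chi$, and we take $\dot\chi$ large;
- for $\beta<-1$, $\mathcal D$ is negative at $\chi=\gamma$, and we again take $\dot\chi$ large.

This completes the proof. ∎

The classification has two limits. First, the exceptional torsion couplings are not fully classified. Theorem II covers those ghost-free models with massive spin 1 or 2 that have no accidental gauge symmetry, but it says nothing about higher spin modes that appear only nonlinearly. Second, a negative sphere reflects the theory, the boundary term and the reference together. It does not by itself imply negative total energy, as Theorem III illustrates.
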